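\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}

\begin{document}
\title{\bf The Limits of Urban Renewal:\\ Lozenge Tilings of the Icosahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no finite system of subgraph replacement rules with positive weights can count the perfect matchings of all planar graphs. For every $k$, a large icosahedral fullerene cannot be simplified by any sequence of replacements of subgraphs with at most $k$ vertices. It follows that domino shuffling has no analogue on the triangular lattice. For positive weights, this settles in the negative Propp's problem of extending urban renewal to all planar graphs.

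\bigskip\noindent\textbf{Keywords:} perfect matchings, tilings, subgraph replacement, urban renewal, fullerenes, tight cuts.
\end{abstract}

\section{Introduction}

Many tiling problems have been solved by the \emph{subgraph replacement method}. One exchanges a small piece of the dual graph for another piece, so that the weighted number of perfect matchings changes by a known factor, and continues until a familiar graph appears. The main rule is the urban renewal of Kuperberg and Propp. Ciucu \cite{Ciucu} applied the method to fortresses. Lai used it to solve Problem 16 on Propp's list \cite{Propp99,Lai1} and to count the tilings of quasi-octagons \cite{Lai2}.

All these graphs are bipartite, and for bipartite planar graphs the method is universal. Propp's generalized domino shuffling \cite{Propp03} reduces an Aztec diamond with arbitrary positive weights to the empty graph. Postnikov \cite{Post} proved that urban renewal and a few simpler rules connect any two bipartite networks in a disk with the same boundary measurements. Propp posed the problem of extending urban renewal to non-bipartite planar graphs (\cite{Propp03}, Section 9, item 5), and some non-bipartite rules were found recently by Bo\v{s}kovi\'c \cite{Bos}.

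In this paper we show that no system of bounded rules with positive weights is universal. The next two paragraphs define the rules that we allow and the graphs that resist them.

Graphs have positive edge weights, may have parallel edges, and need not be planar. Let $\M(\Gamma)$ be the sum of the weights of the perfect matchings of $\Gamma$. Write $\Gamma=\Gamma_0\#H$ if $\Gamma$ is the union of edge-disjoint subgraphs $\Gamma_0$ and $H$. A \emph{$k$-move} replaces a subgraph $H$ with at most $k$ vertices by a graph $H'$ of any size, meeting $\Gamma_0$ in the same vertices. We require only that a random perfect matching, chosen with probability proportional to its weight, have the same law on the edges of $\Gamma_0$ before and after the move. This holds in particular if $\M(H-S)=c\,\M(H'-S)$, with $c>0$ fixed, for every set $S$ of attaching vertices. That is the usual form of a replacement rule.

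Let $\Delta_n$ be the surface of the icosahedron with each face cut into $n^2$ unit triangles, and let $G_n$ be its dual graph. It is a cubic planar graph with $20n^2$ vertices, twelve pentagonal faces, and all other faces hexagonal. Its perfect matchings are the lozenge tilings of $\Delta_n$. We call $\Gamma$ an \emph{expansion} of $G_n$ if its vertices can be partitioned into \emph{blocks} $V_v$, $v\in V(G_n)$, as follows. Every perfect matching of $\Gamma$ has exactly one edge leaving each block, these edges become a perfect matching of $G_n$ when the blocks are contracted, and every perfect matching of $G_n$ arises in this way.

\begin{rmk}
Urban renewal is an $8$-move, and deleting an edge that lies in no perfect matching is a $2$-move. Vertex splitting, rescaling the edges at a vertex, and removing a forced edge can be carried out one edge at a time by $4$-moves. Thus all the basic rules of \cite{Lai1,Lai2} are compositions of $8$-moves.
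\end{rmk}

Our main result is the following.

\begin{thm}\label{main}
For every $k$ there is $n_0$ with the following property. If $n\ge n_0$, then every graph obtained from $G_n$, with any positive weights, by a finite sequence of $k$-moves is an expansion of $G_n$. In particular, it has at least $20n^2$ vertices.
\end{thm}

So no fixed finite list of rules reduces every $G_n$ to a single edge of weight $\M(G_n)$, even if we may pass through larger or non-planar graphs.

The same obstruction appears in the most familiar non-bipartite lattice. Let $T_L$ be the $L\times L$ square grid graph with the southwest-to-northeast diagonal of every square added as an edge. This is a piece of the triangular lattice.

\begin{thm}\label{tri}
For all $k$ and $s$ there is an even $L$ with the following property. For every $t$ there are positive weights on $T_L$ such that no sequence of at most $t$ $k$-moves, passing through graphs with at most $t$ vertices and $t$ edges, ends at a graph with fewer than $s$ vertices.
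\end{thm}

In particular, no single sequence of $k$-moves reduces $T_L$ for all positive weights, as domino shuffling does for the Aztec diamond. The theorem does not exclude sequences whose length grows as the weights degenerate.

Positivity cannot be dropped. Carette, Moutot, Perez and Vilmart \cite{CMPV} gave a complete system of local rules for planar graphs with complex weights, which uses the weight $-1$ to simulate crossings. Our theorems also place no restriction on non-local methods such as Kasteleyn's Pfaffian.

The heart of the proof is Theorem \ref{rigid}. It says that a hexagonal or pentagonal patch of $G_n$ is determined, among all graphs, by which of its boundary conditions can be completed to a matching. Graphs compared by such data are the matching-mimicking networks of Eppstein and Vazirani \cite{EV}, and an earlier impossibility proof based on such data is that of Gurjar et al.\ \cite{GKMST}. For a hexagonal patch and planar bipartite competitors, Theorem \ref{rigid} is close to Postnikov's classification. We use the tileability inequalities of Thurston \cite{Thu}, the Gallai--Edmonds decomposition, and a counting argument modeled on the duality between $T$-joins and $T$-cuts \cite{EJ}. Our blocks are shores of tight cuts in the sense of Lov\'asz \cite{Lov}.

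\section{Preliminaries}

For a vertex set $A$, let $\delta(A)$ be the set of edges with exactly one end in $A$. Such an edge \emph{leaves}, or \emph{crosses}, $A$.

A \emph{network} is a graph whose vertices are divided into \emph{inner vertices} and pairwise non-adjacent \emph{terminals}. A \emph{matching} of a network is a set of disjoint edges covering all inner vertices. Its \emph{boundary} is the set of terminals that it covers. A graph is a network without terminals.

To prove both theorems at once, we give each edge a real \emph{cost}, and call a matching \emph{optimal} if its total cost is least. A network $N$ with costs is an \emph{expansion} of a network $Q$ with the same terminals if the inner vertices of $N$ can be partitioned into blocks $V_v$, indexed by the inner vertices of $Q$, so that:
\begin{enumerate}
\item[(E1)] every optimal matching of $N$ has exactly one edge leaving each block, and these edges become a matching of $Q$ when the blocks are contracted;
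\item[(E2)] every matching of $Q$ arises in this way.
\end{enumerate}
For zero costs this agrees with the definition in the introduction.

We quote two classical results.

\begin{lem}[Edmonds \cite{Edm}]\label{edmonds}
If all terminals of a network have degree one, then the convex hull of its matchings is defined by $x\ge0$, by $x(\delta(v))=1$ for inner vertices $v$, and by $x(\delta(B))\ge1$ for odd sets $B$ of inner vertices.
\end{lem}

This is a face of Edmonds' matching polytope. The inequalities that involve terminals are redundant because the terminals have degree one.

\begin{lem}[Gallai--Edmonds; see \cite{LP}, Chapter 3]\label{GE}
Let $M_0$ be a maximum set of disjoint edges in a graph. Let $D$ be the set of vertices reached from uncovered vertices by alternating paths of even length, and let $X$ be the set of neighbors of $D$ outside $D$.
\begin{enumerate}
\item[(i)] In each component of $D$, the edges of $M_0$ inside the component cover all vertices but one, the \emph{base}. Every vertex of the component is reached from the base by an even alternating path inside it.
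\item[(ii)] Each base is uncovered or matched into $X$, and each vertex of $X$ is matched to a base.
\item[(iii)] Each vertex of $X$ has neighbors in at least two components of $D$. A vertex of degree one in $D$ is a component by itself.
\end{enumerate}
\end{lem}

We now describe the patches of $G_n$. For $m\in\{5,6\}$, the \emph{cone} $C_m$ is obtained by gluing $m$ sectors of $60^\circ$ of the triangular lattice around a common apex. Number the sectors by $j\in\mathbb Z_m$, and let $r_j$ be the ray between sectors $j$ and $j+1$. We identify unit triangles with vertices of the dual graph, and lozenges with its edges.

Sectors $j-1,j,j+1$ form a flat half-plane $\Pi_j$, bounded by $r_{j-2}$ and $r_{j+1}$. Its boundary and the lattice lines parallel to it form \emph{family $j$}. They cut $\Pi_j$ into rows numbered $1,2,\dots$, upward from the boundary. Let $a_j(v)$ be the number of the row containing the triangle $v$, with $a_j(v)=0$ outside $\Pi_j$. The \emph{walls} of family $j$ are the sets
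\[
A_{j,d}=\{v: a_j(v)>d\},\qquad d\ge0.
\]
Put $\lambda_0=\frac12$ and $\lambda_d=1$ for $d\ge1$, and define a metric on vectors of nonnegative integers by
\[
\rho(a,a')=\sum_j\sum_{d\ge0}\lambda_d\,\bigl|\mathbf 1_{a_j>d}-\mathbf 1_{a'_j>d}\bigr|.
\]

\begin{lem}\label{coord}
(a) The map $v\mapsto a(v)$ is a bijection from the triangles of sector $j$ to the vectors with support $\{j-1,j,j+1\}$ and $a_{j-1}+a_{j+1}-a_j\in\{0,1\}$.

(b) If $u\ne v$, then $\rho(a(u),a(v))\ge1$, with equality exactly when $u$ and $v$ are adjacent.
\end{lem}

\begin{proof}
In coordinates $(\alpha,\beta)$ along the two rays of sector $j$, the heights in $\Pi_{j-1},\Pi_j,\Pi_{j+1}$ are $\alpha,\alpha+\beta,\beta$. This gives (a), and also (b) for two triangles in one sector. For different sectors the supports differ in at least two places, so $\rho\ge1$. Equality forces consecutive sectors $j,j+1$, with $a_{j-1}(u)=a_{j+2}(v)=1$ and common values of $a_j$ and $a_{j+1}$. By (a) these two values are equal. This describes exactly the pairs adjacent across $r_j$.
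\end{proof}

A flat region bounded by lattice lines of only two directions can be tiled by the lozenges whose sides have these directions. We call this its \emph{frozen} tiling. It crosses no line in either direction.

\begin{lem}\label{tilings}
The cone has the following lozenge tilings.

(a) A tiling $P^*$ that crosses no wall $A_{i,0}$.

(b) For each $j$, a tiling $P^j$ that crosses no wall of families $j$ and $j+1$, and no wall $A_{i,0}$ with $i\ne j-1,j+2$.

(c) For each $j$ and all $d_1,d_2,d_3\ge0$ with $|d_1+d_3-d_2|\le2$, a tiling that crosses neither $A_{j-1,d_1}$ nor $A_{j+1,d_3}$, and crosses $A_{j,d_2}$ in at most two lozenges. These lozenges lie on a common side of each of the first two walls.
\end{lem}

\begin{proof}
For $P^*$, give every sector its frozen tiling. For $P^j$, do the same but treat sectors $j$ and $j+1$ as one wedge of $120^\circ$. The only ray crossed is then $r_j$, which bounds only $\Pi_{j-1}$ and $\Pi_{j+2}$.

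For (c), take $j=0$ and put $A=A_{-1,d_1}$, $B=A_{1,d_3}$, $C=A_{0,d_1+d_3}$. Their boundary lines pass through one point of sector $0$, and $A\cap B\subset C\subset A\cup B$ by Lemma \ref{coord}. So $A\cup B$ is the disjoint union of the five flat wedges
\[
A\cap B,\qquad C\setminus A,\qquad C\setminus B,\qquad A\setminus C,\qquad B\setminus C.
\]
The last four have a side in family $0$. The rest of the cone consists of a parallelogram in sector $0$, the part of sectors $1,2$ outside $B$, the part of sectors $-1,-2$ outside $A$, and sector $3$ if $m=6$. Each of these pieces is flat and bounded by lines of two directions. Give all the pieces their frozen tilings.

None of $A,B,C$ is crossed. Lines of family $0$ are crossed only within $A\cap B$, which lies inside $C$, and within the complement of $A\cup B$, which lies outside $C$. So all lozenges crossing $A_{0,d_2}$ lie in one of these two regions. Finally, along any row the triangles matched downward alternate with those matched upward. Hence the numbers of lozenges crossing consecutive walls differ by at most one, and $A_{0,d_2}$ is crossed at most twice.
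\end{proof}

The \emph{ball} of radius $R\ge1$ in $C_m$ consists of the triangles with all $a_j\le R$. We regard it as a network whose terminals are the outside triangles sharing a side with it. A terminal $t$ has a unique neighbor $\bar t$ in the ball, different terminals have different neighbors, and we call $t\bar t$ a \emph{leg}. From now on we set $a(t)=a(\bar t)$ for terminals, so that legs cross no wall. Every tiling of the cone restricts to a matching of the ball.

Throughout, $Q$ is a disjoint union of balls and $|Q|$ is its number of inner vertices. The vector $a(v)$ is indexed by the families of all the balls, and is zero on the families of balls not containing $v$. Lemma \ref{coord}(b) still holds for inner vertices. We use $P^*$ on all balls at once, and extend the other tilings of Lemma \ref{tilings} from one ball to $Q$ by $P^*$.

Fix a family $j$. Color a triangle of $\Pi_j$ white if it has a side on the lower boundary of its row, and black otherwise. Give a terminal $t$ the color opposite to that of $\bar t$. Edges inside $A_{j,d}$ join opposite colors, and edges leaving it start at white vertices. Hence a matching of $Q$ with boundary $S$ crosses $A_{j,d}$ exactly $\psi_{j,d}(S)$ times, where
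\begin{equation}\label{psi}
\psi_{j,d}(S)=\text{const}+\#\{t\in S\cap A_{j,d}\text{ white}\}-\#\{t\in S\cap A_{j,d}\text{ black}\}.
\end{equation}
In particular $\psi_{j,d}\ge0$ on all boundaries.

\begin{lem}\label{forced}
For every edge $e$ of $Q$ there is a boundary $S$ such that all matchings of $Q$ with boundary $S$ contain $e$.
\end{lem}

\begin{proof}
A matching with the boundary of $P^j$ crosses no wall of families $j,j+1$ and uses no leg in sectors $j,j+1$. So it contains all edges of these sectors that cross lines parallel to $r_j$. A matching with the boundary of $P^*$ crosses no ray and uses all legs. Proceeding inward row by row, we see that it contains all edges of sector $j$ that cross lines of family $j$. These cases cover every edge.
\end{proof}

\section{Rigidity of balls}

We first show that the walls of $Q$ leave a trace in every network with the same boundaries.

\begin{lem}[Wall Lemma]\label{wall}
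Let $N$ be a network with the same terminals as $Q$, all of degree one, whose matchings have the same set of boundaries as those of $Q$. For each family $j$ there are vertex sets $U_{j,0}\supset U_{j,1}\supset\cdots$ in $N$ such that $U_{j,d}$ contains the same terminals as $A_{j,d}$, is empty if $A_{j,d}$ is, and satisfies
\begin{equation}\label{ineq}
|M\cap\delta(U_{j,d})|\le\psi_{j,d}(S)
\end{equation}
for every matching $M$ of $N$ with boundary $S$. If $\psi_{j,0}(S)=0$, then equality holds for all $d$.
\end{lem}

\begin{proof}
We drop $j$ from the subscripts. Let $M_*$ be a matching of $N$ with the boundary of $P^j$, on which all $\psi_d$ vanish. Call a terminal of $A_0$ a \emph{root} if it is black and uncovered, or white and covered, by $M_*$. Since $\psi_d\ge0$ on all boundaries, \eqref{psi} gives:
\begin{itemize}
\item[$(*)$] if switching $M_*$ along an alternating path changes the status of a root in $A_d$ and of one other terminal $t$, then $t$ is a non-root in $A_d$.
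\end{itemize}

Delete from $N$ the white terminals of $A_0$ and the uncovered terminals outside $A_0$, and let $M_0$ be what remains of $M_*$. The vertices not covered by $M_0$ are the black roots and the former partners of the white roots. We say that they \emph{belong} to these roots. By $(*)$ there is no augmenting path, so $M_0$ is maximum. Let $D$ and $X$ be as in Lemma \ref{GE}.

By Lemma \ref{GE}(iii), $X$ contains no terminal. If a black terminal $t$ is not in $D$, then it is covered, and its partner $x$ lies in neither $D$ nor $X$. In that case add $t$ to $D$ as a new component, and add $x$ to $X$. Now every black terminal is a component of $D$.

Let $D_d$ be the smallest union of components that contains the black terminals of $A_d$, the vertices belonging to roots in $A_d$, and the partner of every vertex of $X$ adjacent to $D_d$. Let $X_d$ consist of the vertices of $X$ adjacent to $D_d$ and the white terminals of $A_d$. Put $U_d=D_d\cup X_d$. These sets decrease with $d$, and $U_d$ is empty if $A_d$ is.

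Apart from covered black terminals of $A_d$, each vertex of $D_d$ is reached by an even alternating path from a vertex belonging to a root in $A_d$. By $(*)$, every terminal in $D_d$ and every uncovered terminal adjacent to $D_d$ lies in $A_d$. A covered white terminal adjacent to $D_d$ lies in $A_d$ by construction. Hence $U_d$ has the same terminals as $A_d$, and every edge of $N$ leaving a component of $D_d$ ends in $X_d$.

Let $M$ have boundary $S$. Call a component of $D_d$ \emph{live} unless it is a terminal outside $S$. Components are odd, so each live one sends an edge of $M$ to $X_d$. Therefore
\begin{equation}\label{count}
|M\cap\delta(U_d)|\le\#\{\text{vertices of $X_d$ covered by $M$}\}-\#\{\text{live components of $D_d$}\}.
\end{equation}
Equality holds exactly when each live component sends one edge and no edge of $M$ has both ends in $X_d$. By \eqref{psi}, the right side differs from $\psi_d(S)$ by a constant. Both vanish for $M_*$, which matches the covered vertices of $X_d$ bijectively to the live components. This proves \eqref{ineq}.

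If $\psi_0(S)=0$, then \eqref{count} is an equality for $d=0$. The conditions for equality pass from $(D_0,X_0)$ to each $(D_d,X_d)$.
\end{proof}

\begin{thm}\label{rigid}
Let $Q$ be a disjoint union of balls, and let $N$ be a network with costs and with the same terminals. If the boundaries of the optimal matchings of $N$ are exactly the boundaries of the matchings of $Q$, then $N$ is an expansion of $Q$.
\end{thm}

\textbf{Outline of the proof:}
\begin{itemize}
\item We reduce to zero costs, and use the Wall Lemma to give coordinates to the vertices of $N$.
\item We show, in two steps, that for each triangle $v$ an odd number of inner vertices of $N$ have the coordinates of $v$.
\item These parities bound the $\rho$-length of a matching from below, and \eqref{ineq} bounds it from above. The bounds coincide, and the case of equality yields the blocks.
\end{itemize}

\begin{proof}
STEP 1. \textit{Reduction to terminals of degree one and zero costs.}

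Replace each terminal $t$ by a path $t_0t_1t$ of cost zero, where $t_0,t_1$ are inner and $t_0$ inherits the edges of $t$. Boundaries and costs are unchanged. Suppose that the new network is an expansion of $Q$. Then $t_1\in V_{\bar t}$. Also $t_0\in V_{\bar t}$: otherwise $t_1t_0$ would be the edge leaving $V_{\bar t}$ whenever $t$ is uncovered, whereas $\bar t$ can be matched to either of its two inner neighbors. When $t$ is covered, the partner of $t_0$ must therefore lie in $V_{\bar t}$. So deleting all $t_0,t_1$ gives blocks for $N$. We may thus assume that terminals have degree one.

Delete the edges lying in no optimal matching. Suppose that some matching is still not optimal. Then the optimal matchings span a proper face of the polytope in Lemma \ref{edmonds}, contained in no hyperplane $x_e=0$. So some odd set $B$ of at least three inner vertices is left by exactly one edge of every optimal matching. Contract $B$, and add to the cost of each edge $e\in\delta(B)$ the least cost of a perfect matching of $B$ minus the end of $e$. The new optimal matchings are exactly the images of the old ones, so blocks for the new network pull back to blocks for $N$. By induction on the number of vertices, we may assume that all matchings are optimal.

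Apply Lemma \ref{wall} to every family. For a vertex $x$ of $N$, let $a_j(x)$ be the number of sets $U_{j,d}$ containing $x$. On terminals this agrees with the coordinates in $Q$. A \emph{fiber} is the set of vertices of $N$ with a given vector $a(x)$.

\medskip
STEP 2. \textit{For each triangle $v$ of $Q$ in sector $j$, an odd number of inner vertices of $N$ agree with $v$ in the coordinates $j-1,j,j+1$.}

Let $|d_1+d_3-d_2|\le2$. A vertex of $Q$ has a pattern $\varepsilon\in\{0,1\}^3$ recording its membership in $A_{j-1,d_1}$, $A_{j,d_2}$, $A_{j+1,d_3}$. A vertex of $N$ has a pattern defined in the same way by the corresponding sets $U$. Let $\mu(\varepsilon)$ be the total number of inner vertices of $Q$ and $N$ with pattern $\varepsilon$, modulo $2$.

Let $P$ and $M$ be matchings of $Q$ and $N$ with the same boundary. Each covered terminal is counted twice, so $\mu(\varepsilon)$ has the parity of the total number of edges of $P$ and $M$ with exactly one end of pattern $\varepsilon$. If $P$ avoids two of the three walls, then $M$ avoids the corresponding two sets by \eqref{ineq}. It follows that $\mu$ does not depend on the remaining coordinate of $\varepsilon$. The tilings $P^{j-1}$, $P^j$ and the tiling of Lemma \ref{tilings}(c) provide all three pairs of walls. Hence $\mu$ is constant.

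Now let $P$ come from Lemma \ref{tilings}(c). Its edges crossing the middle wall share one value of $(\varepsilon_1,\varepsilon_3)$, and $M$ has at most two edges crossing the middle set. So one of the four values of $(\varepsilon_1,\varepsilon_3)$ has no crossing edge in either matching. Thus $\mu=0$.

Write $(p,q,r)$ for the three coordinates of $v$. By Lemma \ref{coord}(a), all eight triples in $\{p-1,p\}\times\{q-1,q\}\times\{r-1,r\}$ satisfy $|d_1+d_3-d_2|\le2$. By inclusion--exclusion, $N$ and $Q$ have the same number of inner vertices with coordinates $(p,q,r)$, modulo $2$. In $Q$ there is exactly one.

\medskip
STEP 3. \textit{The fiber $F_v$ over $a(v)$ has an odd number of inner vertices.}

By Step 2, it suffices to show that a fiber has even size if its support $\sigma$ strictly contains three consecutive families of one ball. Let $M$ be a matching of $N$ with the boundary of $P^*$. It crosses no $U_{l,0}$, so the two ends of each of its edges have the same support. We claim that $M$ preserves every coordinate $i\in\sigma$ on the vertices with support $\sigma$. Each such fiber is then matched within itself, and so is even.

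We first choose $j\in\{i-1,i\}$ so that $\sigma'=\sigma\setminus\{j-1,j+2\}$ is not contained in the support of any terminal. If $\sigma$ involves two balls, either choice works. Otherwise $|\sigma|\ge4$. The pairs $\{i-1,i+2\}$ and $\{i-2,i+1\}$ are disjoint and avoid $i$. So either one of them is not contained in $\sigma$, or $|\sigma|\ge5$. In both cases we can arrange that $|\sigma'|\ge3$. The support of a terminal consists of three consecutive families, and since $m\le6$ it includes $j-1$ or $j+2$ if it lies in this ball. So it cannot contain $\sigma'$.

Let $W=\bigcap_{l\in\sigma'}U_{l,0}$. This set contains no terminal, and contains all vertices with support $\sigma$. Let $M'$ be a matching of $N$ with the boundary of $P^j$. By Lemma \ref{tilings}(b) and \eqref{ineq}, $M'$ crosses neither $W$ nor any $U_{i,d}$. Also $M$ does not cross $W$. So we obtain a matching $M''$ with the boundary of $M$ by using $M'$ inside $W$ and $M$ outside. The equality case of Lemma \ref{wall} gives
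\[
|M\cap\delta(U_{i,d})|=|M''\cap\delta(U_{i,d})|\qquad\text{for all }d.
\]
Since $M''$ has no such crossing inside $W$, neither has $M$. This proves the claim.

\medskip
STEP 4. \textit{Construction of the blocks.}

Give an edge $xy$ the length $\rho(a(x),a(y))$. Let $M$ be any matching of $N$, with boundary $S$. Call a triangle $v$ \emph{open} unless $v=\bar t$ for some $t\in S$. There are $|Q|-|S|$ open triangles. In $Q$, legs have length $0$ and all other edges have length $1$. So \eqref{ineq} shows that the total length of $M$ is at most
\[
\sum_{j,d}\lambda_d\,\psi_{j,d}(S)=\tfrac12\bigl(|Q|-|S|\bigr).
\]
On the other hand, by Step 3, $M$ has an edge leaving $F_v$ for each open $v$. An edge between different fibers has length at least $\frac12$, and an edge between $F_u$ and $F_v$ has length at least $1$. So the length of $M$ is also at least $\frac12(|Q|-|S|)$.

Call a fiber \emph{spare} if it is not of the form $F_v$. Equality of the two bounds, with Lemma \ref{coord}(b), implies:
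\begin{enumerate}
\item[(i)] for each open $v$, exactly one edge of $M$ leaves $F_v$;
\item[(ii)] an edge of $M$ between different fibers either joins $F_u$ and $F_v$ with $u,v$ open and adjacent, or joins $F_v$, with $v$ open, to a spare fiber at distance $\frac12$.
\end{enumerate}

A matching with the boundary of $P^*$ has no edge of length $\frac12$, because it crosses no $U_{l,0}$. So all spare fibers are even. The triangles at distance $\frac12$ from a spare fiber $J$ are pairwise adjacent, and $Q$ has no $3$-cycle, so there are at most two of them. Thus any matching either has no edge leaving $J$, or has exactly two, going to the fibers of a fixed adjacent pair $u,v$. Assign $J$ to one of $u,v$ if this pair exists, and to an arbitrary triangle otherwise.

Let $V_v$ consist of the inner vertices of $F_v$ and the spare fibers assigned to $v$. If $v$ is open, exactly one edge of $M$ leaves $V_v$, and it ends in an adjacent block. If $v=\bar t$ with $t\in S$, the only edge leaving $V_v$ is the one at $t$. This proves (E1).

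By Lemma \ref{forced}, each edge $e$ of $Q$ is induced by some matching $M_e$ of $N$. Given a matching $P$ of $Q$, take for each $e\in P$ the edges of $M_e$ that meet the blocks at the ends of $e$. Together they form a matching of $N$ inducing $P$. This proves (E2).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{tri}}

To apply Theorem \ref{rigid} inside $G_n$, we need to know that the rest of the graph accepts every boundary condition.

Call the twelve vertices of the icosahedron \emph{special}, and measure distances between lattice points of $\Delta_n$ along lattice edges. Let $B_R(z)$ be the set of unit triangles having a corner at distance less than $R$ from $z$. Suppose that $R\le n/4$. If $z$ is special, then $B_R(z)$ is a ball of $C_5$. If all special points are at distance at least $R$ from $z$, then $B_R(z)$ is a ball of $C_6$. Indeed, $z$ is within $2n/3$ of a corner of its face, the five faces at that corner form a ball of radius $n$ in $C_5$, and a point of sector $j$ at distance $r$ from the apex has height $r$ in $\Pi_j$.

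Every $3$-cycle of lattice edges bounds a unit triangle. So a nonempty proper vertex set $A$ of $G_n$ has $|\delta(A)|\ge3$, with equality only if $A$ or its complement is a single vertex. We also have, for $n\ge 8b$,
\begin{equation}\label{iso}
|\delta(A)|\le b\quad\Longrightarrow\quad\min\bigl(|A|,\,20n^2-|A|\bigr)\le24b^3.
\end{equation}
To see this, split the lattice edges dual to $\delta(A)$ into at most $b$ cycles. Each lies in a ball of radius at most $2b$, so one of its sides has at most $24b^2$ triangles. Either $A$ or its complement is the symmetric difference of these sides.

\begin{lem}\label{flex}
For every $k$ there is $n_0$ such that the following holds for $n\ge n_0$. Every set $K$ of at most $k$ vertices of $G_n$ is contained in a union $Q$ of disjoint, non-adjacent balls with distinct terminals, such that $G_n-Q-S$ has a perfect matching for every set $S$ of terminals with $|S|\equiv|Q|\pmod2$.
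\end{lem}

\begin{proof}
For $R\ge1$ put
\[
b=12(k+12)R,\qquad f=24(b+3)^3,\qquad g=2(R+f+2).
\]
Start with $R=1$, and take as centers the special points and one corner of each triangle of $K$. While two centers are at distance less than $g$, discard one that is not special and replace $R$ by $R+g$. There are at most $k$ steps, so all these numbers are bounded in terms of $k$. We take $n$ much larger, so that two special points are never that close. At the end, let $Q$ be the union of the balls of radius $R$ about the centers. It contains $K$, and the concentric balls of radius $R+f+2$ are disjoint balls of $C_5$ or $C_6$.

Put $Y=G_n-Q-S$. We first show that $Y$ has a set of disjoint edges covering all its vertices in the balls of radius $R+f+1$. The ring $B_{R+1}(z)\setminus B_R(z)$ is a cycle on which no two terminals are consecutive, and each of its other vertices has its own neighbor in the next ring. Match every terminal outside $S$ with the next vertex of the cycle, and match the remaining non-terminals outward. Then repeat in the next ring, and so on.

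Suppose that $Y$ has no perfect matching. Its order is even, so by Tutte's theorem there is a set $X$ such that $Y-X$ has at least $|X|+2$ odd components. At most $b$ edges leave $Q\cup S$. If $e(X)$ is the number of edges inside $X$, then counting the edges that leave the components $C$ of $Y-X$ in $G_n$ gives
\[
\sum_C\bigl(|\delta(C)|-3\bigr)+2e(X)\le b.
\]
So $e(X)\le b$, at most $b$ components have more than one vertex, and each has $|\delta(C)|\le b+3$.

If all components had at most $f$ vertices, then $G_n$ could be made bipartite by deleting $Q\cup S$, the components with more than one vertex, and one end of each edge inside $X$. This is a bounded number of vertices. But the rings around a special point give $n$ disjoint odd cycles. So by \eqref{iso}, some component $C_0$ contains all but at most $f$ vertices of $G_n$.

At least $|X|+1$ odd components remain. Hence some connected component $F$ of $Y-C_0$ contains more of them than it has vertices of $X$. It must be adjacent to $Q\cup S$, since otherwise each component in $F$ sends at least three edges to $X\cap F$, and $G_n$ is cubic. As $|F|\le f$, the set $F$ lies in a ball of radius $R+f+1$. The edges constructed above cover $F$, so they match the odd components in $F$ to distinct vertices of $X\cap F$. This is a contradiction.
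\end{proof}

Both main theorems follow from the next statement.

\begin{thm}\label{closed}
Let $n\ge n_0$, with $n_0$ as in Lemma \ref{flex}. Let $\Gamma=\Gamma_0\#H$ and $\Gamma'=\Gamma_0\#H'$ be graphs with costs, where $H$ has at most $k$ vertices. Suppose that the optimal perfect matchings of $\Gamma$ and of $\Gamma'$ have the same set of restrictions to $\Gamma_0$. If $\Gamma$ is an expansion of $G_n$, then so is $\Gamma'$.
\end{thm}

\begin{proof}
Call an edge of $\Gamma$ \emph{active} if it joins two blocks and lies in an optimal matching. If such an edge $e$ joins $V_u$ and $V_v$, let $\kappa_u(e)$ be the least cost of a perfect matching of $V_u$ minus the end of $e$. Put
\[
\hat c(e)=c(e)+\kappa_u(e)+\kappa_v(e),
\]
where $c$ denotes cost. The cost of an optimal matching is the sum of $\hat c$ over its active edges. Conversely, any choice of active edges over a perfect matching of $G_n$ extends to a perfect matching of $\Gamma$ whose cost is the sum of their values $\hat c$. Hence $\hat c(e)$ depends only on the edge $uv$ of $G_n$. By (E2), it has the same sum over all perfect matchings of $G_n$.

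The constant vector $\frac13$ satisfies the equations of Lemma \ref{edmonds} for $G_n$, and satisfies strictly every inequality that is not one of these equations. So every edge of $G_n$ lies in a perfect matching, and the degree equations define the affine hull of the polytope. It follows that there are real numbers $y_v$ with
\begin{equation}\label{gauge}
\hat c(uv)=y_u+y_v.
\end{equation}

Apply Lemma \ref{flex} to the set $K$ of those $v$ whose blocks meet $H$. The blocks $V_w$ with $w\notin Q$, and all edges meeting them, are the same in $\Gamma$ and $\Gamma'$. Let $I$ be the set of the other vertices of $\Gamma'$. Blocks are odd and both graphs have even order, so $|I|\equiv|Q|\pmod2$.

Define a network $N$ with inner vertex set $I$ and with the terminals of $Q$. It has the edges of $\Gamma'$ inside $I$, with their costs. In addition, each active edge $e$ from $I$ to a block $V_t$ gives an edge to the terminal $t$, of cost $c(e)+\kappa_t(e)-y_t$. Put $c_0=\sum_{w\notin Q}y_w$.

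Let $M$ be a matching of $N$ with boundary $S$. Then $|S|\equiv|Q|\pmod 2$, so $G_n-Q-S$ has a perfect matching. Lifting it to active edges and completing each outside block optimally, we extend $M$ to a perfect matching of $\Gamma'$. By \eqref{gauge} its cost is $c(M)+c_0$. Conversely, an optimal matching of $\Gamma'$ agrees on $\Gamma_0$ with an optimal matching of $\Gamma$. So it restricts to a matching $M$ of $N$, and its cost is again $c(M)+c_0$.

Thus the optimal matchings of $N$ are exactly the restrictions of those of $\Gamma'$. Their boundaries are the sets of terminals matched into $Q$ by perfect matchings of $G_n$, by the hypothesis on $\Gamma_0$ and by (E1) and (E2) for $\Gamma$. By Lemma \ref{flex}, these are all the boundaries of matchings of $Q$.

Theorem \ref{rigid} now partitions $I$ into blocks indexed by the triangles of $Q$. Together with the old blocks $V_w$, $w\notin Q$, they satisfy (E1) for $\Gamma'$. For (E2), take a perfect matching of $G_n$, lift its part meeting $Q$ to an optimal matching of $N$, and extend this as above using its remaining part.
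\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give all edges cost zero. Since weights are positive, the restrictions of perfect matchings to $\Gamma_0$ form the support of the law that a $k$-move preserves. So Theorem \ref{closed} applies to every $k$-move. The graph $G_n$ is an expansion of itself, and the result follows by induction on the number of moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Fix $n\ge n_0$ with $20n^2\ge s$. We first find integer costs that make some $T_L$ an expansion of $G_n$.

Every planar graph is a minor of a square grid \cite{RST}. After refining the grid by a factor of two, we obtain disjoint connected sets $Z_v$ of grid points, $v\in V(G_n)$. We also obtain, for each edge $uv$, a further grid point $z_{uv}$ lying directly between a point of $Z_u$ and a point of $Z_v$ on a horizontal or vertical line. Replace every grid point by a $2\times2$ square of vertices of $T_L$, and let $V_v$ start as the union of the squares of $Z_v$.

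Fix a perfect matching $P$ of $G_n$. If $uv\notin P$, add the square $z_{uv}$ to one of $V_u,V_v$. If $uv\in P$, we may assume by symmetry that this square is $\{2,3\}\times\{0,1\}$, with $V_u$ on its left and $V_v$ on its right. Add $(3,0)$ to $V_v$ and the other three vertices to $V_u$.

Each of these sets can be built from a $3$-cycle by attaching paths with an odd number of edges at their two ends. For $V_v$, start with $(3,0),(4,0),(4,1)$. For $V_u$, start with $(1,0),(1,1),(2,1)$ and attach the path $(1,0),(2,0),(3,1),(2,1)$. In both cases, complete the first square by a path with three edges, and attach each further square by a path with five edges. Hence each set is odd, and has a perfect matching after the removal of any one vertex.

Give cost $0$ to the edges inside a set $V_v$ or inside an unused square. For each edge $uv$ of $G_n$, give cost $1$ to one edge between $V_u$ and $V_v$. Give cost $20n^2$ to all other edges. Every perfect matching costs at least $10n^2$. Equality holds exactly when it uses no edge of the last kind and has one edge leaving each $V_v$. After adding the unused squares to any one block, we see that $T_L$ is an expansion of $G_n$.

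Now suppose that the theorem fails for this $L$ and some $t$. Then for every real $\epsilon\in(0,1)$, the weights $\epsilon^{c(e)}$ admit a reduction of the kind in the statement. There are only finitely many possibilities for the underlying graphs and replaced subgraphs. For each one, the condition that all steps are $k$-moves is a finite system of polynomial equations in the weights. By Tarski's transfer principle (see \cite{BCR}), one of these systems has a positive solution in the real closed field of real Puiseux series, with $\epsilon$ the variable of the series.

Define the cost of each edge to be the least exponent in its weight. Sums of positive series have no cancellation. So a set of edges of the unchanged part is the restriction of an optimal matching exactly when its probability has least exponent zero. Each step therefore satisfies the hypothesis of Theorem \ref{closed}. The last graph is then an expansion of $G_n$, and has at least $20n^2\ge s$ vertices. This contradiction completes the proof.
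\end{proof}

\end{document}
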